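# Neutron stars in $f(R,T)=F(R)+h(T)$ gravity: Exact count of unstable radial modes and the binding-energy cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial stability of barotropic stars in $f(R,T)=F(R)+h(T)$ gravity, with $h$ fixed by conservation of the energy-momentum tensor in equilibrium. We prove that the number of growing modes equals the number of zeros of a Jacobian built from static solutions. Along a regular equilibrium sequence this number changes only at the cusps of a suitably defined binding energy, and the upper arc of each cusp has exactly one more growing mode than the lower arc. The theorem includes Starobinsky gravity. For $F=R$ all sequences are regular, whatever the cosmological term. We also show that the proper-mass cusp criterion previously inferred from numerical work in $R+h(T)$ gravity is only approximate, and we give its exact defect. For negative coupling, the pulsation problem of the stars previously tabulated is ill posed.

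## 1 Introduction

A common way to extend General Relativity (GR) is to let the gravitational Lagrangian depend nonlinearly on the Ricci scalar $R$ [1]. Harko and collaborators [2] also allowed a dependence on the trace $T$ of the energy-momentum tensor. That tensor is then not conserved in general. For static stars in $R+h(T)$ gravity, conservation can be restored by adapting $h$ to the equation of state (EoS) [3].

Pretel, Jorás, Reis and Arbañil [4] derived the radial pulsation equations of this model and solved them numerically for two polytropes. They reported that the fundamental frequency vanishes at a cusp of the binding energy plotted against proper mass, where the binding energy is minimal. This point differed slightly from the maximum of the total mass. More recently, dos Santos Júnior and de Lima [5] studied phase interfaces in the model and observed that its pulsations do not conserve the matter energy.

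In GR, the link between mass extrema and stability is the turning-point principle [6]. Hadžić and Lin [7] proved it for asymptotically flat gaseous stars with a causal EoS, surface exponent $4/3<\gamma<2$ and linear high-density behaviour. Hao and Xu [8] proved it for liquid stars. Neither theorem covers the stars of Ref. [4], which carry a cosmological term and have effective surface exponents $3$ and $7/3$. The principle has been examined numerically with a cosmological constant [9] and in Starobinsky gravity [10], and the cusp has been used as an indicator in scalar-tensor gravity [11]. General turning-point arguments [12] detect an instability near an extremum, but do not give the number of growing modes.

Our aim is to obtain the exact stability law for $F(R)+h(T)$ gravity, for all radial modes and for any smooth barotropic EoS with a polytropic envelope. Results 1 and 2 give the mode count and the cusp law. To our knowledge they are new even for pure $F(R)$ gravity. Results 3–5 determine how the conclusions of Ref. [4] must be corrected.

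Several tools are borrowed. The absorption of $h$ into an effective fluid is known [5, 13], as is the first law in scalar-tensor gravity [14]. We use Smale's domain-shrinking argument [15] and the comparison of constrained and unconstrained indices [7, 16]. The use of derivatives of equilibria as trial zero modes is classical [6–8].

Section 2 gives the structure equations, and Sec. 3 puts the pulsation equations in self-adjoint form. Section 4 specializes to polytropes. The results are derived in Sec. 5 and summarized in Sec. 6. We set $G=c=1$ and use signature $(-,+,+,+)$.

## 2 Stellar structure equations

### 2.1 Field equations

With the prescription $\mathcal L_m=-\rho$ of Ref. [4], the field equations are

$$F_RR_{\mu\nu}-\tfrac12Fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F_R=8\pi T_{\mu\nu}+(T_{\mu\nu}+\rho g_{\mu\nu})h_T+\tfrac12hg_{\mu\nu}. \tag{1}$$

The matter is a perfect fluid with $p(\rho)$ smooth for $\rho>0$, $p(0)=0$ and $c_s^2=dp/d\rho>0$. We assume $c_s^2\sim\text{const}\,\rho^{1/k}$ as $\rho\to0$, for some $k>0$. The log-enthalpy and rest-mass density are

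$$H=\int_0^p\frac{dp}{\rho+p},\qquad n=(\rho+p)e^{-H}.$$

Static conservation requires $(\rho+p)\,dh_T=-\frac12h_T(d\rho+3dp)$ [3, 4]. Since $dn/n=d\rho/(\rho+p)$, its solution is

$$q\equiv\frac{h_T}{8\pi}=\frac{\alpha}{8\pi}n^{-1/2}e^{-3H/2},\qquad h=-2\Lambda+2\alpha\left[\int_0^H\!\sqrt{ne^{-H}}\,dH-\sqrt{ne^{-H}}\right], \tag{2}$$

with constants $\alpha$ and $\Lambda$. As in Ref. [4], we treat $h$ and $h_T$ as functions of $\rho$. They are functions of $T$ only on ranges where $T(\rho)$ is monotone [5]. The dynamics studied here is that of Eqs. (1) and (2), with no further constraint.

The right side of Eq. (1) equals $-\Lambda g_{\mu\nu}$ plus $8\pi$ times a perfect-fluid tensor with

$$\varepsilon=\rho-\frac{h+2\Lambda}{16\pi},\qquad P=p+(\rho+p)q+\frac{h+2\Lambda}{16\pi}.$$

This tensor is conserved by the Bianchi identity. Put $\nu=(1+q)n$ and $b=1+\frac12q(1-3c_s^2)$. Differentiation gives

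$$w\equiv\varepsilon+P=\nu e^H,\quad dP=w\,dH,\quad d\varepsilon=e^Hd\nu=b\,d\rho,\quad C^2\equiv\frac{dP}{d\varepsilon}=\frac{\nu}{\nu_H}=\frac{1+q}{b}c_s^2, \tag{3}$$

where a subscript $H$ denotes $d/dH$. Hence the conserved current is $\nu u^\mu$, not $nu^\mu$.

Except in Sec. 5.4, we assume $\alpha\ge0$ and $b>0$ throughout the star. The latter says that $C^2$ is positive and finite. Near vacuum, $\nu\sim\text{const}\,H^\kappa$ and $\nu_H\sim\text{const}\,H^{\kappa-1}$, with $\kappa=k/2$ for $\alpha>0$ and $\kappa=k$ for $\alpha=0$.

We treat two cases together.

- **Case A:** $F=R$, with any $\Lambda$.
- **Case B:** $F$ is smooth, $F(0)=\Lambda=0$, $F_R(0)=1$, and $F_R,F_{RR}>0$ on an open interval containing zero and the curvatures attained. An example is $F=R+\text{const}\,R^2$ with a positive constant.

In the Einstein frame [1] the metric is $F_Rg_{\mu\nu}$, and

$$F_R=e^{-2\beta\phi},\qquad \beta=-\sqrt{4\pi/3},\qquad V(\phi)=\frac{RF_R-F+2\Lambda}{16\pi F_R^2}.$$

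Equation (1) becomes GR with a canonical scalar $\phi$ of potential $V$ and a fluid with $(\hat\varepsilon,\hat P,\hat w)=e^{4\beta\phi}(\varepsilon,P,w)$. The scalar obeys

$$\Box\phi=S\equiv V_\phi+\beta(\hat\varepsilon-3\hat P).$$

In case B, $V_{\phi\phi}(0)=1/(3F_{RR}(0))>0$. In case A we set $\phi=0$ and $V=\Lambda/8\pi$, and omit the scalar equation.

### 2.2 Modified TOV equations

Write the Einstein-frame metric as $-e^{2\psi}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$ and $J=e^{\lambda+\psi}$. The static equations are

$$m'=4\pi r^2\left(\hat\varepsilon+V+\tfrac12e^{-2\lambda}\phi'^2\right),\qquad \frac{J'}{J}=4\pi r\left(e^{2\lambda}\hat w+\phi'^2\right), \tag{4}$$

$$(r^2Je^{-2\lambda}\phi')'=r^2JS,\qquad H+\beta\phi+\psi=\ln\mu=\text{const}. \tag{5}$$

The last relation holds in the fluid. The enclosed conserved charge $N(r)$ satisfies

$$N'=4\pi r^2e^{\lambda+3\beta\phi}\nu,\qquad\text{so that}\qquad \mu N'=4\pi r^2J\hat w. \tag{6}$$

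A *star* is a solution with a smooth centre and $2m<r$, in which $H$ first vanishes at a radius $r_*$ with $H'(r_*)<0$, and which is vacuum outside.

- In case A we work on $[0,r_*]$, require $H'<0$ for $r>0$, and set $J(r_*)=1$. The mass is the parameter of the exterior Schwarzschild–(anti-)de Sitter metric, $M=m(r_*)-\Lambda r_*^3/6$.
- In case B we require $\phi,\phi'$ to decay exponentially, and set $J(\infty)=1$ and $M=m(\infty)$.

We write $N=N(r_*)$. The constant $\mu$ is $\sqrt{-g_{tt}}$ of the physical metric at the surface.

Up to a rescaling of time, static solutions are determined by the central data $(H_c,\phi_c)$, or by $H_c$ in case A. They depend on these data in a $C^1$ way, also across the surface. Indeed, near $r_*$ one may use $H$ as independent variable, and the equations are then continuous in $H$ and smooth in the unknowns. The variations of $m,N,\phi,\phi'$ at fixed $r$ are continuous at $r_*$, because the sources in Eqs. (4)–(6) are.

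A *sequence* is a family of stars in a fixed theory whose central data trace a $C^1$ curve with nonzero tangent. A dot denotes the derivative with respect to its parameter $s$. In case B we require $\phi,\phi',\dot\phi,\dot\phi'$ to decay exponentially, locally uniformly in $s$. In case A we take $s=H_c$.

## 3 Pulsation equations

### 3.1 Linearization

Let $\xi$ be the radial displacement and $\delta$ the Eulerian perturbation. Define

$$\chi=\delta\phi,\quad \ell=\delta\lambda,\quad \sigma=\delta\ln J,\quad D=\delta\nu/\nu,\quad Y=\mu\,\delta N(r)=-4\pi r^2J\hat w\,\xi .$$

The last equality is charge conservation. Varying Eq. (6) gives

$$Y'=4\pi r^2J\hat w\,(D+\ell+3\beta\chi). \tag{7}$$

Equations (4) remain valid to first order in the motion. Using $\delta m=re^{-2\lambda}\ell$ and $\delta\hat\varepsilon=\hat wD+4\beta\hat\varepsilon\chi$, they give

$$(J\delta m)'=Y'+4\pi r^2J\left(S\chi+e^{-2\lambda}\phi'\chi'\right).$$

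By Eq. (5), this integrates from the centre to

$$J\delta m=rJe^{-2\lambda}\ell=Y+4\pi r^2Je^{-2\lambda}\phi'\chi. \tag{8}$$

The time derivative of Eq. (8) is the $tr$ field equation. Equations (7) and (8) express $D$ and $\ell$ in terms of $v=(Y,\chi)$. We also have

$$\sigma'=4\pi r\left\{e^{2\lambda}\hat w\left[2\ell+4\beta\chi+(1+C^2)D\right]+2\phi'\chi'\right\}, \tag{9}$$

$$\delta S=U\chi+\beta\hat w(1-3C^2)D,\qquad U=V_{\phi\phi}+4\beta^2(\hat\varepsilon-3\hat P),$$

with $\sigma=0$ where $J$ is normalized. Set

$$z=\delta(H+\beta\phi+\psi)=C^2D+\beta\chi+\sigma-\ell.$$

The Euler and scalar equations become

$$e^{2\lambda-2\psi}\partial_t^2\xi=-z', \tag{10}$$

$$r^2Je^{-2\psi}\partial_t^2\chi=\left\{r^2Je^{-2\lambda}\left[\chi'+\phi'(\sigma-2\ell)\right]\right\}'-r^2J(\sigma S+\delta S). \tag{11}$$

By Eq. (5) they involve $\sigma$ only through $\sigma'$, so they are local in $v$. The angular field equation follows from the Bianchi identity. In case A this system is equivalent to the pulsation equations of Ref. [4], whose coefficient $\mathcal B_1$ is $8\pi b$.

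### 3.2 Self-adjoint form

Let $X$ be the Hilbert space of pairs $v=(Y,\chi)$, with $Y$ absolutely continuous, zero at the centre and constant for $r\ge r_*$, and with

$$\|v\|^2=\int_0^{r_*}\frac{Y'^2}{r^2\nu_H}dr+\int_0^\infty r^2(\chi'^2+\chi^2)\,dr<\infty .$$

Pulsations preserve $N$, so they lie in $X_0=\{v\in X:Y(r_*)=0\}$. Testing Eqs. (10) and (11) against $\tilde v\in X_0$ gives $\mathcal K(\partial_t^2v,\tilde v)+Q(v,\tilde v)=0$, where

$$\mathcal K(v,v)=\int4\pi r^2Je^{-2\psi}\left(e^{2\lambda}\hat w\xi^2+\chi^2\right)dr,$$

$$Q(v,\tilde v)=\int\Big\{z\tilde Y'+4\pi r^2J\Big(e^{-2\lambda}\left[\chi'+\phi'(\sigma-2\ell)\right]\tilde\chi'+(\sigma S+\delta S)\tilde\chi\Big)\Big\}dr. \tag{12}$$

We use Eq. (12) to define $Q$ on all of $X$. By Eqs. (5) and (8), the total coefficient of $\sigma$ in the integrand is $(rJe^{-2\lambda}\tilde\ell)'$. Integrate this term by parts and insert Eqs. (7) and (9). There is no boundary term, and the integrand divided by $4\pi r^2J$ becomes

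$$\hat w\Big\{(C^2D+\beta\chi-\ell)(\tilde D+\tilde\ell+3\beta\tilde\chi)-\left[2\ell+4\beta\chi+(1+C^2)D\right]\tilde\ell+\beta(1-3C^2)D\tilde\chi\Big\}$$
$$+\,e^{-2\lambda}\left[\chi'\tilde\chi'-2\phi'(\ell\tilde\chi'+\chi'\tilde\ell)\right]+U\chi\tilde\chi .$$

On expansion this is symmetric in $v$ and $\tilde v$, with

$$Q(v,v)=\int4\pi r^2J\Big\{\hat w\left[C^2D^2+2D(\beta\chi-\ell)-3\ell^2-6\beta\chi\ell+3\beta^2\chi^2\right]+e^{-2\lambda}\left(\chi'^2-4\phi'\ell\chi'\right)+U\chi^2\Big\}dr. \tag{13}$$

The principal part is

$$Q_+(v,v)=\int_0^{r_*}\frac{C^2Y'^2}{4\pi r^2J\hat w}dr+\int4\pi r^2J\left[e^{-2\lambda}\chi'^2+V_{\phi\phi}(0)\chi^2\right]dr.$$

It is equivalent to $\|v\|^2$, since $\hat w/C^2=e^{4\beta\phi+H}\nu_H$.

The remainder $Q-Q_+$ is compact. To see this, note that $\nu_H$ is integrable in $r$, so the Cauchy–Schwarz inequality gives

$$|Y|\le\text{const}\,\|v\|\min(r^{3/2},1),\qquad |\chi|\le\|v\|\,r^{-1/2}.$$

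A weakly null sequence in $X$ tends to zero pointwise under these bounds. By dominated convergence,

$$r\sqrt{\nu_H}\,\ell,\qquad r\sqrt{\nu_H}\,\chi,\qquad r\phi'\ell,\qquad r|U-V_{\phi\phi}(0)|^{1/2}\chi$$

then tend to zero in $L^2$. Every term of $Q-Q_+$ pairs one of these with a function whose $L^2$ norm is bounded by $\text{const}\,\|v\|$, which proves compactness.

On $X_0$ we also have $Y^2\le\text{const}\,\|v\|^2(r_*-r)^\kappa$, so $\mathcal K$ is bounded there. By compactness, adding a large multiple of $\mathcal K$ makes $Q$ coercive. Hence $Q|_{X_0}$ defines an operator that is self-adjoint with respect to $\mathcal K$. Its negative spectrum consists of finitely many eigenvalues $\omega^2$, the growing modes. Their number with multiplicity is

$$\mathcal I=\operatorname{ind}Q|_{X_0},$$

the largest dimension of a subspace on which $Q$ is negative definite. A *zero mode* is a nonzero element of the kernel of $Q|_{X_0}$.

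The space $X_0$ encodes the physical surface condition. For an eigenfunction, Eqs. (10) and (7) improve a bound $Y=O((r_*-r)^j)$ to any exponent that is below $j+1$ and at most $\kappa$. Iterating from $j=\kappa/2$ shows that $\xi$ and $\delta H$ are bounded, so the Lagrangian perturbation $\Delta p$ vanishes at $r_*$. Conversely, a mode with bounded $\xi$ has bounded $z$, hence finite norm near $r_*$, and $Y(r_*)=0$.

Finally, $Q$ varies continuously along a sequence. Use $x=r/r_*$ as coordinate and $Y'/(r\sqrt{\nu_H})\in L^2(0,1)$ as fluid variable, so that the space is independent of $s$. Locally uniformly in $s$, $H$ is comparable to $1-x$. Therefore $\sqrt{\nu_H}$ is continuous in $s$ with values in $L^2(0,1)$, by dominated convergence, and uniformly so away from the surface. The estimates above then make $Q$ and the functional $Y(r_*)$ norm continuous in $s$. In particular, the index of $Q$, on $X$ or on $X_0$, is locally constant wherever the corresponding kernel is trivial.

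### 3.3 Static perturbations

Consider a time-independent solution of Eqs. (10) and (11) with finite norm near the centre. Then $z$ is constant, $\sigma'$ is integrable and $\ell\to0$ as $r\to0$. When Eq. (11) is integrated, the constant must vanish because $r\chi'\in L^2$. This gives $\chi'=O(r^{-1/2})$, so $\chi$ and $\delta H=z-\beta\chi-\sigma+\ell$ are continuous at $r=0$.

Let $e(r)=\sup_{[0,r]}(|\delta H|+|\chi|)$. The integrated equations give $e(r)\le e(0)+\text{const}\,r^2e(r)$ for small $r$. The solution is therefore determined by $(\delta H(0),\chi(0))$. It follows that static perturbations are exactly the derivatives of the solutions of Eqs. (4)–(6) with respect to the central data.

Let $X_{\rm st}$ be the space of static perturbations that belong to $X$. By Eq. (12), $v\in X_{\rm st}$ if and only if $Q(v,\cdot)$ vanishes on $X_0$, and then

$$Q(v,\tilde v)=z\,\tilde Y(r_*)\qquad\text{for all }\tilde v\in X. \tag{14}$$

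We call a star *singular* if $\dim X_{\rm st}=2$, and *regular* otherwise. In case A every star is regular. In case B a star is regular as soon as some first-order change of its central data spoils the decay of $\phi$. This is the usual nondegeneracy of the shooting problem.

## 4 Equation of state

Most of our results hold for any EoS of Sec. 2.1. For comparison with Ref. [4], consider $p=K\rho^\gamma$ with $k=1/(\gamma-1)$. Then

$$e^H=(1+p/\rho)^{k+1},\qquad n=\rho\,(1+p/\rho)^{-k},\qquad q=\frac{\alpha}{8\pi}\rho^{-1/2}(1+p/\rho)^{-k-3/2}.$$

For $\alpha>0$ the effective surface exponent is $1+1/\kappa=2\gamma-1$.

The function $h$ chosen in Ref. [4] vanishes as $\rho\to\infty$. By Eq. (2), this choice is

$$\Lambda=\alpha\int_0^\infty\sqrt{ne^{-H}}\,dH. \tag{15}$$

Thus $\Lambda$ has the sign of $\alpha$. It equals $4\alpha/(3\sqrt K)$ for $\gamma=2$.

If $k\le2$, then $qc_s^2\le\alpha\gamma K^{k/2}/8\pi$ for $\alpha\ge0$. Hence $b>0$ at all densities when $3\alpha\gamma K^{k/2}<16\pi$. The two EoSs of Ref. [4] have $(\gamma,K)=(2,\,10^8\,{\rm m}^2)$ and $(5/3,\,1.2237\times10^5\,{\rm m}^{4/3})$. Both satisfy our assumptions for $0\le\alpha<8\times10^{-4}\,{\rm m}^{-1}$, which includes the positive couplings used there.

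## 5 Results and discussion

### 5.1 Number of growing modes

Let $d(a)$ be the dimension of the kernel of the Jacobian matrix

$$\frac{\partial\big(N(a),\phi(a)\big)}{\partial(H_c,\phi_c)}, \tag{16}$$

evaluated at the radius $r=a$. In case A the matrix is the single entry $\partial N(a)/\partial H_c$.

For $0\le a\le\infty$, let $X^a$ consist of the elements of $X_0$ that vanish for $r\ge a$. The kernel of $Q|_{X^a}$ consists of the static perturbations on $(0,a)$ with $Y(a)=\chi(a)=0$, extended by zero. By Sec. 3.3 its dimension is $d(a)$.

Take $Q_+$ as inner product, so that $Q$ is represented by $1-B$ with $B$ compact and self-adjoint. The space $X^a$ is the intersection of the $X^{a'}$ with $a'>a$, and the closure of the union of those with $a'<a$. The orthogonal projection $\Pi_a$ onto $X^a$ is therefore strongly continuous in $a$, and $\Pi_aB\Pi_a$ is norm continuous.

Let $t_1(a)\ge t_2(a)\ge\dots$ be the positive eigenvalues of $\Pi_aB\Pi_a$, completed by zeros if necessary. They are continuous, vanish at $a=0$, and are nondecreasing by the min–max principle. Moreover,

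$$\mathcal I=\#\{j:t_j(\infty)>1\},\qquad d(a)=\#\{j:t_j(a)=1\}.$$

Suppose $t_j(a)=t_j(a')=1$ with $a<a'$. Then $Q\le0$ on a $j$-dimensional subspace of $X^a$, while at most $j-1$ eigenvalues at $a'$ exceed one. Some $v\ne0$ in this subspace is orthogonal to the corresponding eigenvectors. Since $Q(v,v)\le0$, it lies in the kernel of $Q|_{X^{a'}}$. It solves the static equations for $r<a'$ and vanishes for $r\ge a$, so it solves them everywhere and is a zero mode.

If there is no zero mode, $t_j$ therefore takes the value one exactly once when $t_j(\infty)>1$, and never otherwise.

In case A we need only $a\le r_*$. A static perturbation that vanishes on an interval inside the star vanishes identically, by uniqueness for ordinary differential equations. So the same counting over $a<r_*$ holds even when there is a zero mode. Also $Y=J\delta m$ by Eq. (8). We have proved:

> **Result 1.** A star without a zero mode has exactly
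> $$\mathcal I=\sum_{a>0}d(a)$$
> growing radial modes. In case A, for every star, $\mathcal I$ is the number of zeros of $\partial m(r)/\partial H_c$ in $0<r<r_*$.

This count requires neither regularity nor a known stable configuration from which to start.

### 5.2 Equilibrium sequences and the cusp

The tangent $v$ to a sequence is a nonzero element of $X_{\rm st}$. Equations (5) and (8) give

$$z=\dot\mu/\mu,\qquad \dot M=Y(r_*)=\mu\dot N. \tag{17}$$

Zero modes are the nonzero elements of $X_{\rm st}\cap X_0$. A singular star always has one, since $X_0$ has codimension one. At a regular star $v$ spans $X_{\rm st}$, so there is a zero mode exactly when $\dot M=0$.

Let $s_0$ be a regular star with $\dot M=0$. We claim that $z\ne0$. Otherwise Eq. (14) shows that $v$ spans the kernel of $Q$ on $X$, and the functional $Y(r_*)$ vanishes on that kernel. The Fredholm alternative then provides $v_1\in X$ with $Q(v_1,\tilde v)=\tilde Y(r_*)$ for all $\tilde v$. This $v_1$ belongs to $X_{\rm st}$ and is independent of $v$, contradicting regularity.

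Thus $\dot\mu\ne0$ at $s_0$, and $Q$ has trivial kernel on $X$. Its index on $X$ is therefore constant near $s_0$. Call it $j+1$. For each nearby star there are two possibilities.

- If $\dot M\ne0$, then $X=X_0\oplus\mathbb Rv$ is a $Q$-orthogonal sum, and $Q(v,v)=\dot M\dot\mu/\mu$. So $\mathcal I=j+1$ when $\dot M\dot\mu>0$, and $\mathcal I=j$ when $\dot M\dot\mu<0$.
- If $\dot M=0$, choose $v_1$ with $Y_1(r_*)=1$. On the plane spanned by $v$ and $v_1$, $Q$ has determinant $-z^2<0$ and hence index one. The $Q$-orthogonal complement $Z$ of this plane has index $j$. By Eq. (14), $X_0=Z\oplus\mathbb Rv$ with $Q(v,X_0)=0$, so $\mathcal I=j$.

Now suppose that $\dot M$ changes sign at an isolated zero $s_0$, and plot the binding energy $M-N$ against $N$. By Eq. (17), $N$ reverses direction at $s_0$, and both arcs have slope $\mu-1$. The arc with $\dot M\dot\mu>0$ is strictly convex and the other is strictly concave. They meet in a cusp, with the convex arc above their common tangent and the concave arc below it.

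> **Result 2.** A star on a sequence has a zero mode if and only if $\dot M=0$ or the star is singular. Elsewhere $\mathcal I$ is locally constant. Near a regular star with $\dot M=0$ one has $\dot\mu\ne0$ and, for some integer $j\ge0$,
> $$\mathcal I=\begin{cases}j,&\dot M\dot\mu\le0,\\ j+1,&\dot M\dot\mu>0.\end{cases}$$
> If this zero of $\dot M$ is isolated and is an extremum, the curve $(N,M-N)$ has a cusp there, and its upper arc has exactly one more growing mode than its lower arc. In case A there are no singular stars.

In case A, $\mu^2=1-2M/r_*-\Lambda r_*^2/3$, so $\dot\mu=\mu\,\psi'(r_*)\,\dot r_*$ when $\dot M=0$. Since $\psi'=-H'>0$, the mass–radius rule of Refs. [6–8] holds for every $\Lambda$ and every surface exponent.

### 5.3 The proper-mass criterion in $R+h(T)$ gravity

Ref. [4] uses different quantities from $M$ and $N$:

$$M_{\rm tot}=m(r_*),\quad M_\rho=\int4\pi r^2\rho\,dr,\quad M_{\rm pr}=\int4\pi r^2e^\lambda n\,dr,\quad E_B=M_\rho-M_{\rm pr}.$$

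They are $C^1$ functions of $H_c$, by the argument of Sec. 2.2. We evaluate their derivatives for $\alpha>0$ at a *marginal* star, meaning one with $\mathcal I=0$ and a zero mode.

Take $\delta=\partial/\partial H_c$ and $y=\delta m=-4\pi r^2w\xi$. By Results 1 and 2, $y>0$ on $(0,r_*)$ and $y(r_*)=0$. Varying Eq. (4) and the relation $-H'=\psi'=e^{2\lambda}(m/r^2+4\pi rP-\Lambda r/2)$ gives

$$y'=\frac{4\pi r^2w}{C^2}\,\delta H,\qquad (J\delta H)'=-Je^{2\lambda}\,\frac{1+2r\psi'}{r^2}\,y. \tag{18}$$

Thus $J\delta H$ decreases. It must become negative for $y$ to return to zero, so

$$\dot r_*=\delta H(r_*)/\psi'(r_*)<0.$$

The first equation also gives $|y|\le\text{const}\,\varepsilon$ near $r_*$, so $\xi$ is bounded.

Next consider the Lagrangian perturbation $\Delta H=\delta H-\psi'\xi$. Using Eq. (18) and $w'=-w\psi'(1+C^{-2})$, we find

$$\left(e^{\lambda+2\psi}w\,\Delta H\right)'=-\frac{e^{\lambda+2\psi}}{4\pi r^2}\,\mathcal G\,y,\qquad \mathcal G=-\psi''+\lambda'\psi'+\frac{\lambda'+3\psi'}{r}.$$

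The angular field equation, followed by the expression for $\psi'$, gives

$$\mathcal G=\psi'^2+\frac{4\psi'}{r}-e^{2\lambda}(8\pi P-\Lambda)=\psi'^2+\frac{\psi'}{r}+e^{2\lambda}\left(\frac{3}{r^3}\int_0^r4\pi \bar r^2\varepsilon\,d\bar r+4\pi P\right)>0. \tag{19}$$

Since $w\Delta H$ vanishes at $r_*$, it follows that $\Delta H>0$ throughout the interior.

Put $g=n/\nu=1/(1+q)$. By Eq. (2),

$$g_H=\frac{q(1+3c_s^2)}{2c_s^2(1+q)^2}>0.$$

We have $M_{\rm pr}=\int gN'dr$ and $\rho_H=e^H(g_H\nu+g\nu_H)$. Hence

$$\dot M_{\rm pr}=\int\left(g_HN'\delta H+g\,\delta N'\right)dr,\qquad \dot M_\rho=\int\left(4\pi r^2w\,g_H\delta H+g\,y'\right)dr.$$

Integrate the last term of each by parts, using $\delta N=-N'\xi$ and $4\pi r^2w=e^{H-\lambda}N'$. The boundary terms vanish because $y(r_*)=0$. Together with $M_{\rm tot}=M+\Lambda r_*^3/6$, this gives:

> **Result 3.** In case A with $\alpha>0$, every marginal star has $\dot r_*<0$ and satisfies
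> $$\dot M_{\rm tot}=\tfrac12\Lambda r_*^2\dot r_*,\qquad \dot M_{\rm pr}=\int g_H\,\Delta H\,dN>0,$$
> $$\dot E_B=\int\left(e^{H-\lambda}-1\right)g_H\,\Delta H\,dN. \tag{20}$$
> In particular, near that star $E_B$ is a $C^1$ function of $M_{\rm pr}$. The curve $(M_{\rm pr},E_B)$ has no cusp at the onset of instability.

With the choice (15), $\dot M_{\rm tot}<0$ at the onset. So when stability is lost with increasing density, $M_{\rm tot}$ is already decreasing along the last part of the stable branch. This accounts for the displacement of the maximum mass noticed in Ref. [4].

One could still ask whether $E_B$ is stationary at the onset, since the weight in Eq. (20) changes sign. We now show that this also fails within the polytropic family.

**Rescaling.** Put $H=\eta\theta$ with $\eta=H_c$, and set $r=Lx$ and $m=\eta L\bar m$, where $L^2=\eta/4\pi\rho_c$. For $k$ near $3$, $\varepsilon/\rho_c$ is a $C^1$ function of $\theta$ up to vacuum. The rescaled solution, its radius and the rescaled solution of Eq. (18) therefore depend continuously on $(k,\eta,q_c,\Lambda/\rho_c)$ near $(3,0,0,0)$.

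When the last three parameters vanish, we have the Lane–Emden equation, with $\bar m=-x^2\theta_x$. Its scaling symmetry gives

$$\delta H=\theta+\tfrac12(k-1)x\theta_x,\qquad y/L=\tfrac12\left[(3-k)\bar m+(k-1)x\bar m_x\right]. \tag{21}$$

**Sign of $\dot E_B$.** For $k=3$, Eq. (21) gives $\Delta H=\theta$. Consider marginal stars with $\alpha>0$ whose parameters tend to $(3,0,0,0)$. Pointwise in the interior,

$$q/q_c\to\theta^{-3/2},\qquad c_s^2/\eta\to\theta/3,\qquad (e^{H-\lambda}-1)/\eta\to\theta+x\theta_x.$$

The bound $|y|\le\text{const}\,\varepsilon$ is uniform in the rescaled variables, so $\Delta H$ is uniformly bounded. Also $\eta g_H\nu/(q_c\rho_c)\le\text{const}\,\theta^{k/2-1}$. By dominated convergence, Eq. (20) divided by a positive factor tends to

$$\int\theta^{3/2}(\theta+x\theta_x)\,x^2dx=-\frac15\int\theta^{5/2}x^2dx<0.$$

Hence $\dot E_B<0$ at every marginal star with $\alpha>0$ in some neighbourhood $\mathcal U$ of $(3,0,0,0)$.

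**Existence of marginal stars in $\mathcal U$.** First take $\alpha=\Lambda=0$. For $k<3$, Eq. (21) gives $y>0$ up to and including the surface. Stars with sufficiently small $\eta$ therefore have neither growing nor zero modes.

For $k=3$ we use Chandrasekhar's variational principle [17]. It states that a star is unstable if

$$I[u]=\int_0^{r_*} e^{\lambda+3\psi}\,\frac{w}{r^2}\left(C^2u'^2-\mathcal Gu^2\right)dr<0$$

for some admissible $u=r^2e^{-\psi}\xi$. Choose $u=r^3$. Insert the first form of $\mathcal G$ in Eq. (19), together with

$$wC^2=\tfrac43p(1+p/\rho),\qquad w\psi'=-p',\qquad 4\pi re^{2\lambda}w=\lambda'+\psi'.$$

An integration by parts gives

$$I=\int e^{\lambda+3\psi}p\left[\frac{12p}{\rho}r^2-(r^4\psi')'-(\lambda'+3\psi')r^4\psi'-r^3(2\lambda'+10\psi')\right]dr.$$

The bracket is $r^2[3H-3m'-10m/r+O(\eta^2)]$. To leading order $m/r=-rH'$ and $p\propto H^4$, so $\int pr\,m\,dr=\frac35\int pr^2H\,dr$. Therefore

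$$I=-3\,[1+O(\eta)]\int pr^2(H+m')\,dr<0$$

for small $\eta$.

Fix such a small value $\eta_2$. By Result 1, instability means that $y$ has an interior zero. This zero is simple by Eq. (18), so instability persists under small changes of the parameters. Take $k<3$ close to $3$, then $\eta_1<\eta_2$ with neither growing nor zero modes, and finally a small $\alpha>0$. For these choices the segment $\eta_1\le\eta\le\eta_2$ lies in $\mathcal U$, begins without growing or zero modes, and ends unstable.

At the infimum of the unstable values of $\eta$ in this segment, $\mathcal I=0$ and $\mathcal I$ is not locally constant. By Result 2, that star is marginal.

> **Result 4.** Let $p=K\rho^\gamma$ with $\gamma>4/3$ sufficiently close to $4/3$, and let $\Lambda$ be zero or given by Eq. (15). For all sufficiently small $\alpha>0$, the sequence in case A has an onset of instability at which $\dot E_B<0$. That onset is not a minimum of $E_B$.

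The integrals for $\dot M_{\rm pr}$ and $\dot E_B$ carry a factor $q$. The stars tabulated in Ref. [4] have $\rho_c=1.5\times10^{18}\,{\rm kg/m^3}$ and $|\alpha|\le4\times10^{-6}\,{\rm m}^{-1}$, so $|q_c|<4\times10^{-3}$. This smallness is consistent with the agreement seen in the plots there.

### 5.4 Negative coupling

Finally, take case A with $\alpha<0$ and $q_c>-1$. By Eq. (2), $q\to-\infty$ at the surface, so the star contains a shell in which $-2<q<-1$. In this shell $b>1+q/2>0$ and $1+q<0$. Equation (3) then gives $C^2<0$.

Equations (7)–(10) remain valid in the shell and reduce to

$$e^{2\lambda-2\psi}\partial_t^2Y-C^2Y''+a_1(r)Y'+a_0(r)Y=0,$$

with smooth coefficients. This equation is elliptic.

Prescribe a nonzero smooth initial $Y$, compactly supported in the shell, with zero initial velocity. Suppose that a twice continuously differentiable solution exists for $0\le t<\tau$. Its Cauchy data vanish on a segment of the shell. Extending it by zero to $t<0$ across that segment gives a solution that vanishes on an open set.

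A solution of a second-order elliptic equation with smooth real coefficients that vanishes on an open set vanishes on the whole connected domain [18]. Hence $Y=0$ in the shell for $0<t<\tau$, which contradicts the initial data.

> **Result 5.** In case A with $\alpha<0$, every star with $8\pi+h_T>0$ at its centre has an ill-posed pulsation problem. There are arbitrarily small smooth initial displacements for which the linearized equations have no classical solution on any time interval.

This applies to the negative-coupling stars tabulated in Ref. [4]. The real frequencies listed for them do not establish stability.

## 6 Concluding remarks

We have shown that the radial stability of barotropic stars in $F(R)+h(T)$ gravity can be read from static solutions. The zeros of the Jacobian (16) count the growing modes. Along a regular sequence, the count changes by one at each cusp of $M-N$ plotted against the conserved charge $N$, and nowhere away from critical points of $M$. Setting $\alpha=0$ gives the turning-point principle for regular sequences in metric $F(R)$ gravity, and for all sequences in GR with a cosmological constant.

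In $R+h(T)$ gravity this law replaces the numerical criterion of Ref. [4]. The proper mass is not conserved during a pulsation, and for $\alpha>0$ it is still increasing when stability is lost. The total mass used there includes a vacuum contribution that shifts its maximum. For $\alpha<0$ the outer layers make the pulsation problem ill posed.

The analysis is linear and radial, and it uses the prescription $\mathcal L_m=-\rho$. Two questions are left open. For nonlinear $F$ we have not excluded singular stars, which by Result 2 are the only places where stability could change while $\dot M\ne0$. For $\gamma=2$ and $\gamma=5/3$, Result 3 excludes a proper-mass cusp at the onset, but we have not determined the sign of the integral (20).
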